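\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\lct}{\mathop{\rm lct}\nolimits}
\begin{document}

\begin{center}
\large\bf Global log canonical thresholds \\
of non-singular Fano complete intersections
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Let $V$ be any non-singular Fano complete intersection of index 1,
codimension $k$ and dimension $M\geqslant 5k+6$. We prove that the
global log canonical threshold of $V$ is attained on a hyperplane
section and is at least $M/(M+1)$. This bound is sharp. If the
degrees of the equations do not exceed $M-8\ln M$, then both the
canonical and the log canonical thresholds are equal to one. No
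condition of general position is imposed. It follows that all direct
products of the varieties of the latter class are birationally
superrigid.

Bibliography: 16 items.
\end{quote}

\noindent 14E05, 14J45, 14B05

\section*{Introduction}

{\bf 0.1. The main results.} Fix integers
$2\leqslant d_1\leqslant\dots\leqslant d_k$ and set
$$
M=(d_1-1)+\dots+(d_k-1).
$$
Let
$$
V=\{f_1=\dots=f_k=0\}\subset\PP=\PP^{M+k},\qquad \deg f_i=d_i,
$$
be a non-singular complex complete intersection. For $M\geqslant 3$
its Picard group is generated by the hyperplane class $H=-K_V$. The
{\it global log canonical threshold} (Tian's $\alpha$-invariant) of
$V$ is
$$
\lct(V)=\inf\left\{\lct\left(V,\tfrac1n D\right)\ \Big|\
n\geqslant 1,\ D\in|nH|\right\}\leqslant 1.
$$
The variety $V$ is {\it divisorially canonical} if all the pairs
$(V,\frac1n D)$, $D\in|nH|$, are canonical. In that case
$\lct(V)=1$.

For $k\geqslant 2$ the equality $\lct(V)=1$ has so far been obtained
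for Zariski general members of the families. We study the threshold
of {\it every} non-singular member. Let $h_m$ be the sum of all
monomials of degree $m$ in $k$ variables, and put
$$
\delta=d_1\cdots d_k\cdot h_{M-1}(d_1-1,\dots,d_k-1).
$$

{\bf Theorem 0.1.} {\it Let $M\geqslant 5k+6$. Then for every
non-singular $V$:

{\rm (i)} the pair $(V,\frac1n D)$ is canonical for each prime
divisor $D\sim nH$ with $n\geqslant 2$;

{\rm (ii)} the threshold is attained on a hyperplane section, and
$$
\lct(V)=\min_{Y\in|H|}\lct(V,Y)\geqslant\frac{M}{M+1};
$$

{\rm (iii)} if $\delta<(M-1)^{M-1}$, then $V$ is divisorially
canonical and $\lct(V)=1$. This inequality for $\delta$ holds
whenever}
\begin{equation}\label{degrees}
d_k\leqslant\max\left\{\tfrac12M+1,\ M-8\ln M\right\}.
\end{equation}

The bound in (ii) is attained by hypersurfaces. In (iii) a
restriction on the degrees is needed for $k=2$ as well: there are
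non-singular complete intersections of type $(2,M)$ with
$\lct(V)\leqslant 1-\frac{1}{2M}$. Both examples are given in
Subsection 3.3.

The families of dimension $M$ correspond to the partitions of $M$.
For large $M$, a partition not covered by (iii) has more than
$(M-6)/5$ parts, or a part larger than that number. By the
Hardy--Ramanujan formula, the proportion of such partitions tends to
zero. Thus the threshold is determined for all non-singular members
of almost all families. Two cases are left open. We claim nothing
for $M<5k+6$. For $\delta\geqslant(M-1)^{M-1}$ we only reduce the
exact value of the threshold to hyperplane sections.

By \cite[Theorem 1]{P05}, a direct product of divisorially canonical
non-singular Fano varieties, each of dimension at least 3 and with
the Picard group generated by the canonical class, is birationally
superrigid. Together with the consequences of superrigidity listed
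in that paper, this gives the following application.

{\bf Theorem 0.2.} {\it Let $V_1,\dots,V_N$ be arbitrary
non-singular Fano complete intersections of index 1, each satisfying
$M\geqslant 5k+6$ and (\ref{degrees}). Then $V_1\times\dots\times V_N$
is birationally superrigid. Its birational self-maps are biregular,
and up to birational equivalence its only structures of a rationally
connected fibre space are the projections onto products of some of
the factors.}\vspace{0.3cm}

{\bf 0.2. Polar subvarieties.} On a projective space one controls a
reduced divisor $\{g=0\}$ of degree $n$ by means of the derivatives
of $g$, which have degree $n-1$. On $V$ a constant vector field is
not tangent to the variety. The usual correction by Jacobian minors
raises the degree by $M$, and this is too much for our estimates. We
therefore differentiate only where no correction is needed.

For $p\in\CC^{M+k+1}$ let $\partial_p$ be the derivative in the
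direction $p$, viewed as a section of $T_{\PP}(-1)$. The {\it polar
subvariety}
$$
V_p=V\cap\{\partial_pf_1=\dots=\partial_pf_k=0\}
$$
is the locus where $\partial_p$ is tangent to $V$. Since $V$ is
non-singular, the sections $(\partial_pf_1,\dots,\partial_pf_k)$
generate the bundle $\bigoplus\OO_V(d_i-1)$. Set
$$
\gamma=(d_1-1)\cdots(d_k-1).
$$
Bertini's theorem for globally generated bundles gives the following
property.

(B) Let $S\subset V$ be a reduced closed subset of pure dimension
$s\geqslant k$, and let $S^\circ\subset S$ be open and dense. For a
general $p$ the scheme $S\cap V_p$ has pure dimension $s-k$ and degree
$\gamma\deg S$. It is non-singular at the non-singular points of $S$,
and each of its components meets $S^\circ$.

We use these subvarieties to prove that for a reduced divisor
$D\sim nH$, $n\geqslant 2$, the pair $(V,\frac2n D)$ is log canonical
outside a set of dimension at most $2k+1$. The coefficient here is
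twice as large as the one in Theorem 0.1, and this margin lets us
handle the remaining points.\vspace{0.3cm}

{\bf 0.3. Plan of the paper and historical remarks.} In \S 1 we
derive Theorem 0.1 from two geometric facts, Propositions 1.1 and
1.2. The first one, on divisors of degree at least two, is proved in
\S 2. The second one, on hyperplane sections, is proved in \S 3.

Divisorial canonicity of general hypersurfaces of index 1 and degree
at least 6 was established by Pukhlikov \cite{P05}. General complete
intersections were treated in \cite{EP,P18}. The latter paper gives
$\lct(V)=1$ for a general $V$ with $M\geqslant 2k+3$ and
$d_k\geqslant 8$. These proofs depend on regularity conditions at all
points of $V$, which special non-singular varieties do not satisfy.

For arbitrary non-singular hypersurfaces the bound $M/(M+1)$ is due
to Cheltsov \cite{Ch}, see also \cite{dFEM03}. In higher codimension
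Zhuang \cite{Zh} proved that $\lct(V)\geqslant\frac12$ for
$M\geqslant 10k$, in the course of his proof of birational
superrigidity and K-stability. The comparison of the colength of a
multiplier ideal with a number of sections, used in Subsection 1.1,
is his method; see also Koll\'ar's exposition \cite{Kol}.

Our new ingredient is part (ii) of Proposition 1.1. Its model is the
bound $2/n$ for the threshold of a reduced hypersurface of degree $n$
in a projective space, which follows from \cite{dFEM03}. Part (i) of
that proposition is a form of Pukhlikov's multiplicity bound, see
\cite{P02,Suz}. Estimating integrals through the distances between
roots, as in Subsection 2.2, is a known technique in analysis, see
\cite{PSS}. In Subsection 3.2 we combine an inequality of de Fernex
and Musta\c{t}\u{a} \cite{dFM} with one side of the
Teissier--Pl\"ucker formula \cite{Kl}, and include short proofs of
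the cases we need.

\section{Proof of Theorem 0.1}

Subsection 1.1 deals with part (i) of the theorem and Subsection 1.2
with parts (ii) and (iii). The two numerical inequalities that are
needed are checked in Subsection 1.3.

We write $A(E)$ for the log discrepancy of a prime divisor $E$ over a
non-singular variety $R$. For an effective ${\mathbb Q}$-divisor
$\Delta$ on $R$, the multiplier ideal ${\cal J}(\Delta)$ consists of
the germs $h$ with $\ord_Eh>\ord_E\Delta-A(E)$ for all $E$. Nadel's
vanishing theorem \cite[9.4]{Laz} will be used in the following form.

(N) If $R$ is projective, $\OO_R/{\cal J}(\Delta)$ has finite support
and $L$ is a divisor with $L-K_R-\Delta$ ample, then the length of
$\OO_R/{\cal J}(\Delta)$ is at most $h^0(R,L)$.

For inversion of adjunction and Bertini's theorem for pairs we refer
to \cite[Chapter 5]{KM} and \cite[9.5]{Laz}.\vspace{0.3cm}

{\bf 1.1. Prime divisors of degree at least two.} The following fact
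does not require $V$ to be a Fano variety.

{\bf Proposition 1.1.} {\it Let $D$ be a reduced divisor, cut out on
$V$ by a form of degree $n\geqslant 2$. Then:

{\rm (i)} the set $\{x\mid\mult_xD>n\}$ has dimension at most $k$;

{\rm (ii)} the set of points at which $(V,\frac2n D)$ is not log
canonical has dimension at most $2k+1$.}

{\bf Proof} is given in \S 2.

We also need a local estimate from \cite{Zh,Kol}.

{\bf Lemma 1.1.} {\it Let ${\mathfrak a}$ be an ideal of finite
colength at a non-singular point of an $m$-dimensional variety, with
$\lct({\mathfrak a})<1$. Then its colength is at least
$\frac1m\binom{2m}{m}$.}

{\bf Proof.} Passing to an initial ideal preserves the colength and
does not increase the threshold \cite{dFEM04}, so let ${\mathfrak a}$
be monomial. By Howald's theorem \cite[9.3.C]{Laz}, the point
${\bf 1}=(1,\dots,1)$ lies outside its Newton polyhedron. Hence there
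is a vector $w\in{\mathbb R}^m_{\geqslant0}$ with
$w\cdot u>w\cdot{\bf 1}$ for the exponents $u$ of all monomials in
${\mathfrak a}$.

There are $\binom{2m}{m}$ exponents $u$ with $\sum u_i\leqslant m$.
For each of them, the average of $w\cdot u$ over the cyclic
permutations of $u$ is at most $w\cdot{\bf 1}$. So every cyclic orbit
contains the exponent of a monomial outside ${\mathfrak a}$. Q.E.D.

Let us prove part (i) of Theorem 0.1. Suppose that $D\sim nH$ is
prime, $n\geqslant 2$, and $(V,\frac1n D)$ has a non-canonical
singularity with centre $B$. Then $\mult_BD>n$, so that
$b=\dim B\leqslant k$ by Proposition 1.1 (i).

Cut $V$ by $b$ general hyperplanes. The restricted pair has a
non-canonical singularity whose centre is a point $o\in B$. Now cut by
$2k+1-b\geqslant 1$ general hyperplanes through $o$. The result is a
non-singular complete intersection $R\subset\PP^{m+k}$ with
$$
m=\dim R=M-2k-1,\qquad K_R=2kH_R,
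$$
where $H_R=H|_R$. Set $\Delta=\frac1n D|_R$. This divisor has two
properties.

First, $(R,\Delta)$ is not log canonical at $o$. Indeed, adding the
first hyperplane through $o$ to the boundary lowers a negative
discrepancy by at least 1. Inversion of adjunction then applies to
this hyperplane and to each of the following ones.

Second, $(R,2\Delta)$ is log canonical outside a finite set. This
follows from Proposition 1.1 (ii) and Bertini's theorem, because we
made $2k+1$ cuts by linear systems that are free outside $o$.

So there is a divisor $E$ over $R$, centred at $o$, with
$\ord_E\Delta>A(E)$. For a small rational $\varepsilon>0$ the ideal
${\cal J}={\cal J}((2-\varepsilon)\Delta)$ defines a finite scheme,
and
$$
\ord_E{\cal J}>(2-\varepsilon)\ord_E\Delta-A(E)>A(E).
$$
Thus $\lct_o({\cal J})<1$. Apply Lemma 1.1, and (N) with
$L=(2k+2)H_R$. As $R$ is projectively normal, we obtain
$$
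\frac1m\binom{2m}{m}\leqslant h^0(R,L)\leqslant\binom{m+3k+2}{2k+2}.
$$
Since $m\geqslant 3k+5$, this contradicts Proposition 1.3 (i) below.
Part (i) is proved.\vspace{0.3cm}

{\bf 1.2. Hyperplane sections and the end of the proof.} It remains
to consider prime divisors of degree one.

{\bf Proposition 1.2.} {\it Let $Y$ be a hyperplane section of $V$.
Then:

{\rm (i)} $\lct(V,Y)\geqslant M/(M+1)$;

{\rm (ii)} if the pair $(V,Y)$ is not canonical, then
$\delta\geqslant(M-1)^{M-1}$.}

{\bf Proof} is given in \S 3.

For any $D\in|nH|$ the divisor $\frac1n D$ is a convex combination of
divisors $\frac{1}{n_i}D_i$ with $D_i\sim n_iH$ prime. Both
canonicity and log canonicity are preserved by convex combinations.
Since $\lct(V,Y)\leqslant 1$ for $Y\in|H|$, part (i) of the theorem
shows that $\lct(V)$ is the infimum of the numbers $\lct(V,Y)$. It is
a minimum, because the threshold takes finitely many values in an
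algebraic family. Parts (ii) and (iii) of the theorem now follow from
Proposition 1.2 and Proposition 1.3 (ii).\vspace{0.3cm}

{\bf 1.3. Numerical estimates.}

{\bf Proposition 1.3.} (i) {\it If $m\geqslant 3k+5$, then}
$$
\frac1m\binom{2m}{m}>\binom{m+3k+2}{2k+2}.
$$

(ii) {\it If $M\geqslant 5k+6$ and (\ref{degrees}) holds, then
$\delta<(M-1)^{M-1}$.}

{\bf Proof.} (i) When $m$ grows by 1, the left hand side is
multiplied by
$$
\rho(m)=\frac{2m(2m+1)}{(m+1)^2}.
$$
This function is increasing, with $\rho(8)>3$ and $\rho(14)>3.6$. The
right hand side is multiplied by $(m+3k+3)/(m+k+1)<2$. So it is enough
to take $m=3k+5$.

For $k=1,2,3$ the inequality, multiplied by $m$, reads
$$
12870>8\cdot715,\quad 705432>11\cdot27132,\quad
40116600>14\cdot1081575.
$$
When $k\geqslant 3$ grows by 1, the left hand side is multiplied by
more than $3.6^3>46$. The right hand side is multiplied by
$$
\frac{6k+8}{2k+3}\cdot\frac{6k+12}{2k+4}\cdot\frac{6k+9}{4k+6}\cdot
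\frac{6k+10}{4k+7}\cdot\frac{6k+11}{4k+8}\cdot\frac{6k+13}{4k+9}
<3^2\left(\frac32\right)^4<46.
$$
This proves (i).

(ii) Put $x_i=d_i-1$, so that $\sum x_i=M$. The formula
$$
h_m(x)=\frac{1}{m!}\int_{{\mathbb R}^k_{\geqslant0}}
(x_1t_1+\dots+x_kt_k)^m\,e^{-t_1-\dots-t_k}\,dt
$$
shows that $h_m$ is convex on the positive orthant.

Suppose first that $x_k\leqslant M/2$. Then $k\geqslant 2$ and
$M\geqslant 16$. Up to permutation, the only vertex of the polytope
$\{0\leqslant x_i\leqslant M/2,\ \sum x_i=M\}$ is
$(M/2,M/2,0,\dots,0)$. Hence $h_{M-1}(x)\leqslant M(M/2)^{M-1}$.
Moreover, $d_1\cdots d_k\leqslant(1+M/k)^k\leqslant 6^{M/5}$.
Therefore
$$
\frac{\delta}{(M-1)^{M-1}}<2eM\left(\frac{6^{1/5}}{2}\right)^M
<2eM\cdot0.72^M<1.
$$

Now let $x_k>M/2$ and $s=M-x_k$. By (\ref{degrees}) we have
$s\geqslant 8\ln M+1$. Convexity gives
$$
h_{M-1}(x)\leqslant h_{M-1}(0,\dots,0,s,x_k)\leqslant Mx_k^{M-1}.
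$$
Also $d_1\cdots d_k\leqslant 2^sM$ and
$(x_k/(M-1))^{M-1}\leqslant e^{1-s}$. Since $8(1-\ln2)>2.4$, we get
$$
\frac{\delta}{(M-1)^{M-1}}\leqslant 2M^2\left(\frac2e\right)^{s-1}
<2M^{-0.4}<1.
$$
Q.E.D.

\section{Singularities of reduced divisors}

This section contains the proof of Proposition 1.1. In Subsection 2.1
we collect some facts on cones and prove part (i). In Subsection 2.2
we show that if $(V,\frac2n D)$ is not log canonical at a point, then
the intersection of $D$ with its local polar has multiplicity greater
than $n(n-1)$ there. In Subsection 2.3 we realize this intersection
globally on $V_p$, and in Subsection 2.4 we get a contradiction by
computing an intersection number. Throughout, $D=V\cap\{g=0\}$ with
$\deg g=n$.\vspace{0.3cm}

{\bf 2.1. Cones in the tangent bundle.} For a closed subscheme
$W\subset V\times V$ of pure dimension, let $C(W)\subset T_V$ be the
normal cone in $W$ of the intersection of $W$ with the diagonal. If it
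is non-empty, it has pure dimension $\dim W$. An inclusion
$W_1\subset W_2$ gives an inclusion $C(W_1)\subset C(W_2)$. The cone
$C(D\times\{x\})$ is the tangent cone of $D$ at $x$. See
\cite[Chapter 6 and B.6]{Ful}.

If $K\subset T_{\PP}$ is stable under multiplication by non-zero
scalars, then the condition $\partial_p(x)\in K$ does not depend on a
local trivialization of $\OO(1)$.

{\bf Lemma 2.1.} {\it Let such a set $K$ be constructible. Then for a
general $p$ the set $\{x\mid\partial_p(x)\in K\}$ has dimension at
most $\dim K-(M+k)$.}

{\bf Proof.} The map $(x,p)\mapsto\partial_p(x)$ is a surjection of
vector bundles with kernel of rank one. The preimage of $K$ therefore
has dimension $\dim K+1$. Project it to the space $\CC^{M+k+1}$ of
vectors $p$. Q.E.D.

{\bf Proof of Proposition 1.1 (i).} Let $B\subset D$ be irreducible,
$\dim B\geqslant k+1$ and $\mu=\mult_BD$. Apply (B) to $B$, and Lemma
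2.1 to the cone $C(D\times B)$ of dimension $\dim B+M-1$. For a
general $p$ we find an irreducible projective curve
$\Gamma\subset B\cap V_p$ such that, at its general point $x$, the
multiplicity of $D$ is $\mu$ and $\partial_p(x)$ is outside the
tangent cone of $D$.

The multiplicity of $D$ is at least $\mu$ at all points of $\Gamma$.
So the $\mu$-jet of $g$ along $\Gamma$ is a section of
$({\rm Sym}^\mu\Omega_V)(n)|_\Gamma$. Its value on the section
$\partial_p$ of $T_V(-1)|_\Gamma$ is a non-zero section of
$\OO_\Gamma(n-\mu)$. Hence $\mu\leqslant n$. Q.E.D.\vspace{0.3cm}

{\bf 2.2. A local inequality.} In this subsection we work with
analytic germs at $0\in\CC^M$.

{\bf Lemma 2.2.} {\it Let $D=\{g=0\}$ be a reduced germ whose tangent
cone does not contain the $z_1$-axis. Then the scheme
$$
Z=\{g=\partial g/\partial z_1=0\}
$$
is empty or has pure codimension 2. If $n\geqslant 2$ is an integer and
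$(\CC^M,\frac2n D)$ is not log canonical at $0$, then}
$$
\mult_0Z>n(n-1).
$$

{\bf Proof.} Multiplying $g$ by a unit does not change $Z$. So we may
assume that $g$ is a Weierstrass polynomial in $z_1$ of degree
$\mu=\mult_0D$. Its discriminant $\Phi(z_2,\dots,z_M)$ is non-zero, as
$D$ is reduced. The scheme $Z$ is finite over $\{\Phi=0\}$, which
gives the first claim.

The tangent cone of $Z$ has dimension $M-2$ and does not contain the
$z_1$-axis. For a general line $\Lambda\subset\CC^{M-1}$ through $0$,
the plane $\CC\times\Lambda$ therefore meets this cone only at $0$.
By \cite[Corollary 12.4]{Ful}, $\mult_0Z$ is the intersection number of
the curves $g=0$ and $\partial g/\partial z_1=0$ in that plane. This
number is the order of their resultant. Thus
\begin{equation}\label{discr}
\mult_0Z=\mult_0\Phi.
\end{equation}

Put $\nu=n(n-1)$. At a point near $0$ with $g\Phi\neq0$, number the
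roots $\alpha_1,\dots,\alpha_\mu$ of $g$ so that the distances
$r_j=|z_1-\alpha_j|$ satisfy
$$
r_1\leqslant\dots\leqslant r_\mu\leqslant r_{\mu+1}:=1.
$$
For $i<j$ we have $|\alpha_i-\alpha_j|\leqslant 2r_j$. Hence
$|\Phi|\leqslant{\rm const}\cdot\prod_jr_j^{2(j-1)}$, and
$$
r_1\,|\Phi|^{1/\nu}\,|g|^{-2/n}\leqslant
{\rm const}\cdot r_1\prod_{j=1}^{\mu}r_j^{2(j-n)/\nu}
={\rm const}\cdot\prod_{l=1}^{\mu}
\left(\frac{r_l}{r_{l+1}}\right)^{c_l},
$$
where
$$
c_l=1+\frac2\nu\sum_{j=1}^{l}(j-n)=\frac{(n-l)(n-l-1)}{\nu}.
$$
A product of two consecutive integers is non-negative. So all
$c_l\geqslant 0$, and the last product is at most 1. For $0<s<1$ this
gives
$$
|g|^{-4s/n}\leqslant{\rm const}\cdot|\Phi|^{-2s/\nu}
\sum_{j=1}^{\mu}|z_1-\alpha_j|^{-2s}.
$$
The integral of the sum over a disc in the variable $z_1$ is bounded
independently of the roots.

Suppose that $\mult_0\Phi\leqslant\nu$. Then
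$\lct_0(\Phi)\geqslant1/\nu$, so $|\Phi|^{-2s/\nu}$ is integrable near
$0$. By Fubini's theorem $|g|^{-4s/n}$ is integrable near $0$ for all
$s<1$. This means that $(\CC^M,\frac2n D)$ is log canonical at $0$. In
view of (\ref{discr}), the lemma is proved. Q.E.D.\vspace{0.3cm}

{\bf 2.3. The polar cycle.} Suppose that Proposition 1.1 (ii) is
false. Choose an irreducible subvariety $S\subset V$ with
$$
\dim S=2k+2,
$$
at no point of which $(V,\frac2n D)$ is log canonical. Since
$2/n\leqslant 1$, we have $S\subset\mathop{\rm Sing}D$. Take a general
$p$ and consider the scheme
$$
\Pi=V_p\cap\{g=\partial_pg=0\}.
$$

Its points are the points $x\in D$ at which $\partial_p(x)$ lies in
the Zariski tangent space of $D$. Since $D$ is reduced, the union of
these tangent spaces has dimension at most $2M-2$. By Lemma 2.1,
$\dim\Pi\leqslant M-k-2$. So $\Pi$ is a complete intersection of
codimension $k+2$ in $V$, and its class is
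\begin{equation}\label{class}
[\Pi]=n(n-1)\gamma H^{k+2}.
\end{equation}

Let $T$ be the set $S\cap V_p$ with the reduced structure. As
$S\subset\mathop{\rm Sing}D$, it is also the support of $\Pi\cap S$.
By (B), it has pure dimension $k+2$ and degree $\gamma\deg S$.

The cone $C(D\times S)$ does not depend on $p$ and has dimension
$M+2k+1$. By Lemma 2.1, the closed set
$$
T_0=\{x\in T\mid\partial_p(x)\in C(D\times S)\}
$$
has dimension at most $k+1$.

{\bf Lemma 2.3.} {\it For $x\in T\setminus T_0$ we have
$\mult_x\Pi>n(n-1)$.}

{\bf Proof.} Choose affine coordinates $z_1,\dots,z_{M+k}$ on $\PP$,
centred at $x$, such that $\partial_p=\partial/\partial z_1$ and
$$
T_xV=\{z_{M+1}=\dots=z_{M+k}=0\}.
$$
Then $z_1,\dots,z_M$ are analytic coordinates on $V$ near $x$. The
first coordinate vector field on $V$ has the form
$$
\theta=\partial_p+\sum_{i>M}b_i\frac{\partial}{\partial z_i}.
$$
The equations $\theta f_j=0$ show that the functions $b_i$ belong to
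the ideal of $V_p$. Hence $\theta g=\partial_pg$ on $V_p$, and near $x$
$$
\Pi=Z\cap V_p,\qquad\mbox{where }Z=\{g=\theta g=0\}\subset V.
$$
Since $x\notin T_0$, the vector $\theta(x)$ is outside the tangent
cone of $D$. By Lemma 2.2, $Z$ has codimension 2 and
$\mult_xZ>n(n-1)$. The $k$ equations of $V_p$ cut $Z$ in codimension
$k$, so $\mult_x\Pi\geqslant\mult_xZ$. Q.E.D.\vspace{0.3cm}

{\bf 2.4. The intersection of $\Pi$ and $S$.} The expected dimension
of $\Pi\cap S$ in $V$ is $k$, while its actual dimension is $k+2$. The
cone $C=C(\Pi\times S)$ has pure dimension $M+k$ and lies over $T$.

For a cycle $G$ on $T_V$ whose components are cones of dimension
$M+k$, put
$$
I(G)=\deg\left(H^k\cdot0^![G]\right),
$$
where $0^!$ is the intersection with the zero section of $T_V$. By the
definition of the intersection product and by (\ref{class}),
\begin{equation}\label{total}
I(C)=(\Pi\cdot S\cdot H^k)=n(n-1)\gamma\deg S=n(n-1)\deg T.
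\end{equation}

Write $[C]=C'+C''$, where $C'$ collects, with their multiplicities,
the components that dominate a component of $T$. The next two lemmas
contradict (\ref{total}).

{\bf Lemma 2.4.} {\it $I(C'')\geqslant 0$.}

{\bf Proof.} Regard a component $G$ of $C''$ as a cone in
$T_{\PP}|_V$. This bundle is globally generated, so the intersection
of $G$ with its zero section has non-negative degree
\cite[Theorem 12.1]{Ful}. By the excess intersection formula
\cite[Theorem 6.3]{Ful}, this intersection is
$$
c_k(N_{V/\PP})\cdot0^![G]=d_1\cdots d_k\,H^k\cdot0^![G].
$$
Q.E.D.

{\bf Lemma 2.5.} {\it $I(C')>n(n-1)\deg T$.}

{\bf Proof.} Remove from $T$ the set $T_0$ and the image of $C''$. We
get a dense open subset $T^\circ\subset T$. For $x\in T^\circ$, the
zero vector $0_x\in T_xV$ satisfies
\begin{equation}\label{cone}
\mult_{0_x}C'=\mult_{0_x}C\geqslant\mult_{(x,x)}(\Pi\times S)
\geqslant\mult_x\Pi>n(n-1).
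\end{equation}
To see the first inequality, consider the deformation of
$\Pi\times S$ to the cone $C$. Its total space contains a section
joining $(x,x)$ to $0_x$. Multiplicity is upper semicontinuous along
this section, and it does not drop on passing to the Cartier divisor
$C$. The last inequality is Lemma 2.3.

We compute $I(C')$ with the help of a section that vanishes at many
points of $T^\circ$. Take a general triple $(q,\lambda,\lambda')$,
consisting of a vector $q\in\CC^{M+k+1}$ and two linear forms. The
vector field
$$
\sigma=\lambda\partial_p+\lambda'\partial_q
$$
on $\PP$ is tangent to $V$ along $V_p\cap V_q$. By (B), both $V_p$ and
$V_p\cap V_q$ are non-singular. So $\Theta=\sigma(V_p\cap V_q)$ is a
non-singular projective subvariety of codimension $M+k$ in the
non-singular total space of $T_V|_{V_p}$. The cycle $C'$ lies in the
same space.

The subvariety $V_p\cap V_q$ is cut out on $V_p$ by divisors of
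classes $(d_i-1)H$. All sections of a vector bundle define the same
Gysin map \cite[Corollary 6.5]{Ful}. Therefore
\begin{equation}\label{theta}
(\Theta\cdot C')=\gamma I(C').
\end{equation}

Let us check that $\Theta\cap C'$ is finite. We must consider the
points $x\in T\cap V_q$ with $\sigma(x)\in C'$. There are three cases.

(a) $\lambda'(x)\neq0$. Over this open set the map
$(x,q)\mapsto\sigma(x)\in T_{\PP}$ is surjective with one-dimensional
fibres. The preimage of $C'$ has dimension at most $M+k+1$, so its
fibre over a general $q$ is finite.

(b) $\lambda'(x)=0$ and $\lambda(x)\neq0$. Then
$\partial_p(x)\in C\subset C(D\times S)$. Hence
$x\in T_0\cap V_q\cap\{\lambda'=0\}$, and this set is finite because
$\dim T_0\leqslant k+1$.

(c) $\lambda(x)=\lambda'(x)=0$. By (B) and Bertini's theorem, the set
$T\cap V_q\cap\{\lambda=\lambda'=0\}$ consists of exactly
$\gamma\deg T$ distinct points, all lying in $T^\circ$. At each of
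them $\sigma(x)=0_x\in C'$.

So the intersection is proper. Each of its points contributes at least
the multiplicity of $C'$ at that point \cite[Corollary 12.4]{Ful}.
Counting only the points of type (c) and using (\ref{cone}), we get
$$
(\Theta\cdot C')>n(n-1)\gamma\deg T.
$$
By (\ref{theta}), this proves the lemma. Q.E.D.

Proposition 1.1 is proved.

\section{Singularities of hyperplane sections}

Here we prove Proposition 1.2: part (i) in Subsection 3.1 and part
(ii) in Subsection 3.2. Subsection 3.3 contains the examples announced
in the Introduction. Let $Y=V\cap\{\lambda=0\}$ be a hyperplane
section.\vspace{0.3cm}

{\bf 3.1. The log canonical threshold.} It is well known that
$\mathop{\rm Sing}Y$ is finite. Indeed, on a curve in
$\mathop{\rm Sing}Y$ the differential $d\lambda$ would give a non-zero
section of the negative bundle
$N^*_{V/\PP}(1)=\bigoplus\OO_V(1-d_i)$.

Hence for a rational $0<\varepsilon<1$ the ideal
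${\cal J}((1-\varepsilon)Y)$ defines a finite scheme. By (N) with
$L=0$, its length is at most 1.

Suppose that $\ord_EY>A(E)$ for some divisor $E$ over $V$. The centre
of $E$ is then a point $o$, and the stalk of the multiplier ideal at
$o$ contains the maximal ideal ${\mathfrak m}$. Since
$A(E)\geqslant M\ord_E{\mathfrak m}$, we get
$$
(1-\varepsilon)\ord_EY<A(E)+\ord_E{\mathfrak m}\leqslant
\frac{M+1}{M}A(E).
$$
Letting $\varepsilon$ tend to 0, we obtain Proposition 1.2 (i).
Q.E.D.\vspace{0.3cm}

{\bf 3.2. The multiplicity of the Jacobian ideal.} Put
$m=\dim Y=M-1$. The variety $Y$ is normal and Gorenstein. If it is
canonical, then $(V,Y)$ is purely log terminal by inversion of
adjunction \cite[Theorem 5.50]{KM}. The discrepancies of this pair are
integers, so it is then canonical.

We may therefore assume that $Y$ is not canonical at a point $o$. Let
${\mathfrak j}\subset\OO_{Y,o}$ be the Jacobian ideal. It is primary
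to the maximal ideal; let $e({\mathfrak j})$ be its Samuel
multiplicity. Proposition 1.2 (ii) follows from the next two lemmas.

{\bf Lemma 3.1.} {\it $e({\mathfrak j})\geqslant m^m$.}

{\bf Proof} (cf.\ \cite{dFM}). Let $\omega$ be a local generator of
$\omega_Y$. There is a divisor $E$ over $Y$, centred at $o$, along
which the form $\omega$ has order at most $-1$. Put
$t=\ord_E{\mathfrak j}>0$.

Since $Y$ is a local complete intersection, the image of $\Omega^m_Y$
in $\omega_Y$ is ${\mathfrak j}\,\omega_Y$. So for general linear
functions $y_1,\dots,y_m$ vanishing at $o$, the form
$dy=dy_1\wedge\dots\wedge dy_m$ is non-zero on $Y$ and has order at
most $t-1$ along $E$.

The restriction of $\ord_E$ to $\CC(y)=\CC(y_1,\dots,y_m)$ equals
$r\ord_{E'}$, where $r\geqslant 1$ and $E'$ is a divisor over $\CC^m$
centred at the origin. By the ramification formula,
$$
rA(E')=\ord_E(dy)+1\leqslant t.
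$$
Let ${\mathfrak b}_s$ be the kernel of
$\CC[y]\to\OO_{Y,o}/{\mathfrak j}^s$. Then
$r\ord_{E'}{\mathfrak b}_s\geqslant st$, so that
$\lct({\mathfrak b}_s)\leqslant 1/s$.

By \cite[Theorem 1.1]{dFEM04}, an ideal ${\mathfrak b}\subset\CC[y]$
cosupported at the origin has colength at least
$m^m/(m!\,\lct({\mathfrak b})^m)$. Hence
$$
\dim\OO_{Y,o}/{\mathfrak j}^s\geqslant\dim\CC[y]/{\mathfrak b}_s
\geqslant\frac{m^ms^m}{m!}
$$
for all $s\geqslant 1$. Q.E.D.

{\bf Lemma 3.2.} {\it $e({\mathfrak j})\leqslant\delta$.}

{\bf Proof.} Regard $Y$ as a complete intersection in $\PP^{m+k}$. Its
Jacobian matrix is a map
$$
\OO_Y^{\oplus(m+k+1)}\to\bigoplus_{i=1}^k\OO_Y(d_i-1),
$$
which is surjective at the non-singular points. At $o$ it has rank
$k-1$, because $V$ is non-singular, and its maximal minors generate
${\mathfrak j}$.

Restrict this map to a general trivial subbundle of rank $m+k-1$. The
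scheme $\Sigma$, defined by the maximal minors of the restricted map,
has the expected codimension $m$ in the non-singular locus of $Y$. So
$\Sigma$ is finite. Since $Y$ is Cohen--Macaulay, the Porteous formula
\cite[Theorem 14.4]{Ful} gives
$$
\mathop{\rm length}\Sigma=
\int_Y\prod_{i=1}^k\frac{1}{1-(d_i-1)H}=\delta.
$$

The restricted matrix still has rank $k-1$ at $o$. Row and column
operations show that near $o$ the ideal ${\mathfrak q}$ of $\Sigma$ is
generated by $m$ elements. It is thus a parameter ideal contained in
${\mathfrak j}$, and
$$
e({\mathfrak j})\leqslant e({\mathfrak q})=
\dim\OO_{Y,o}/{\mathfrak q}\leqslant\delta.
$$
Q.E.D.

This completes the proof of Proposition 1.2 and of Theorem
0.1.\vspace{0.3cm}

{\bf 3.3. Examples.} In both examples $o=(1:0:\dots:0)$, the first
coordinate is $x_0$, and $Y$ is the section by the coordinate
hyperplane $\{\lambda=0\}$.

{\bf Example 3.1} (the classical Eckardt point). The hypersurface
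$$
x_0^M\lambda+\lambda^{M+1}+z_1^{M+1}+\dots+z_M^{M+1}=0
$$
is non-singular, and $\mult_oY=M+1$. So $\lct(V,Y)\leqslant M/(M+1)$,
and the bound in Theorem 0.1 (ii) is attained.

{\bf Example 3.2.} Let $V\subset\PP^{M+2}$ be given by the equations
$$
x_0u+z_1^2+\dots+z_M^2+\lambda^2=0,\qquad
F(z_1,\dots,z_{M-1},u)+\lambda G=0.
$$
Here $F$ is a general form of degree $M$ in the indicated variables,
and $G$ is a general form of degree $M-1$ in all the variables.

At a singular point of $Y$ we have $dF=c\,d(x_0u+\sum z_i^2)$ for some
$c\in\CC$. If $c=0$, then $z_1=\dots=z_{M-1}=u=0$, and the point is
$o$. If $c\neq0$, then $u=z_M=0$. The hypersurfaces
$\{F|_{u=0}=0\}$ and $\{z_1^2+\dots+z_{M-1}^2=0\}$ in $\PP^{M-2}$ are
transversal, so the point is again $o$.

Since $G(o)\neq0$, the variety $V$ is non-singular at $o$, with local
coordinates $z_1,\dots,z_M$. It is therefore non-singular along $Y$,
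and by Bertini's theorem also outside $Y$.

Give these local coordinates the weights $(2,\dots,2,1)$. The first
equation shows that $u$ has weighted order at least 2. The second one
then shows that $\lambda$ has weighted order at least $2M$. The log
discrepancy of the weighted blow up is $2M-1$. Hence
$$
\lct(V)\leqslant\lct(V,Y)\leqslant 1-\frac{1}{2M}.
$$

\end{document}
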